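\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Ricci-degenerate 3-d $m$-quasi Einstein manifolds]
{A short proof of the classification of three dimensional
Ricci-degenerate $m$-quasi Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Shin classified the three dimensional $m$-quasi Einstein manifolds
whose Ricci tensor has exactly two eigenvalues. We give a short proof of
their theorem. Along the leaves of the double eigenspace, the lapse of the
foliation is a fractional linear function of $e^{-f/m}$, where $f$ is the
potential, and both functions have pure trace Hessian. Unless $f$ is constant
on the leaves, the fractional linear function must therefore be affine, and
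the normal forms follow. We also derive the list of the associated complete
Einstein manifolds.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $m>1$. A Riemannian manifold $(M,g)$ with a smooth function
$f$ is called $m$-quasi Einstein ($m$-QE for short) if its Ricci tensor
satisfies
\begin{equation}\label{qe}
Rc+\nabla df-\frac1m\,df\otimes df=\lambda g
\end{equation}
with $\lambda$ constant. Such manifolds are the bases of the Einstein warped
products $(M\times F,\ g_E=g+e^{-2f/m}g_F)$ with $\dim F=m$.

Bases of dimension at most two are described in \cite[9.J]{Be}, and locally
conformally flat ones in \cite{CMMR,HPW}. In dimension three, Kim and Shin
\cite{KS} treated all bases with a double Ricci eigenvalue. The purpose of
this article is to simplify the proof of their classification.

\begin{thm}[Kim--Shin]\label{main1}
Let $(M,g,f)$ be a three dimensional $m$-QE manifold whose Ricci eigenvalues
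satisfy $\lambda_1\neq\lambda_2=\lambda_3$. Then $\{\nabla f\ne0\}$ is open
and dense. Near every point of $M$, the pair $(g,f)$ has one of the following
forms, with constants $a\ne0,\rho,\mu,k$ and positive functions $p(x_3)$,
$\eta(x_1)$, $\tau(x_1)$, $h(x_1)$.
\begin{enumerate}
\item $g=dx_1^2+\eta^2(p')^2dx_2^2+\eta^2dx_3^2$ and $f=-m\ln(p\eta)$, where
\[
(p')^2+\rho p^2+\frac{2a}{m-1}p^{1-m}=\frac{\mu}{m-1},\qquad
(\eta')^2+\frac{\lambda}{m+2}\eta^2=\rho .
\]
\item $g=p^2dx_1^2+(p')^2dx_2^2+dx_3^2$ and $f=-m\ln(p\tau)$, where
\[
(p')^2+\frac{\lambda}{m+2}p^2+\frac{2a}{m}p^{-m}=k,\qquad
(\tau')^2+k\tau^2=\frac{\mu}{m-1}.
\]
\item $g=dx_1^2+h^2\tilde g$ and $f=f(x_1)$, where $\tilde g$ is a metric of
constant curvature in the variables $x_2,x_3$. Here $g$ is locally
conformally flat.
\end{enumerate}
The $x_i$ are ordinary local coordinates, except that in {\rm(1)} and
{\rm(2)}, around a point where $p'=0$, the pair $(x_3,x_2)$ is a polar
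coordinate system.
\end{thm}

The statement in \cite{KS} concerns the points where $\nabla f\neq0$ and does
not mention polar coordinates. They are needed even at some of those points;
see Remark \ref{axis}.

By a \emph{complete warped product Einstein manifold associated to}
$(M,g,f)$ we mean a connected complete Einstein manifold $(N,g_E)$ containing
the above $M\times F$ as a dense open subset, with $F$ complete and Einstein.
Thus the fibers may collapse over a boundary of $M$. Let $\widetilde F$ be the
universal cover of $F$.

\begin{thm}[Kim--Shin]\label{main2}
Let $(N,g_E)$ be such a manifold, with $\dim M=3$ and $Rc_{g_F}=\mu g_F$.
Assume that $g$ has exactly two Ricci eigenvalues on an open dense set
$M'\subset M$. Then one of the following holds.

\smallskip
\noindent{\rm(i)} $g_E=dx_1^2+\eta^2\{(p')^2dx_2^2+dx_3^2+p^2g_F\}$, where
$p,\eta$ are as in Theorem {\rm\ref{main1}\,(1)} and

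{\rm(i-1)} $\lambda<0$, $a>0$, $\rho\le0$, or

{\rm(i-2)} $\lambda<0$, $a<0$, $\rho<0$,
$\mu\le(m+1)\rho(\frac a\rho)^{\frac2{m+1}}$,
$p>(\frac a\rho)^{\frac1{m+1}}$, or

{\rm(i-3)} $\lambda=\rho=0$, $a>0$.

\noindent The manifold $N$ is a non-compact quotient of
$\mathbb R^3\times\widetilde F$.

\smallskip
\noindent{\rm(ii)} $g_E=p^2(dx_1^2+\tau^2g_F)+(p')^2dx_2^2+dx_3^2$, where
$p,\tau$ are as in Theorem {\rm\ref{main1}\,(2)} and

{\rm(ii-1)} $a>0$, $\lambda\le0$, or

{\rm(ii-2)} $a<0$, $\lambda<0$,
$p>\{\frac{a(m+2)}{\lambda}\}^{\frac1{m+2}}$,
$k\le\frac\lambda m\{\frac{a(m+2)}{\lambda}\}^{\frac2{m+2}}$.

\noindent The manifold $N$ is a non-compact quotient of
$\mathbb R^3\times\widetilde F$, $\mathbb S^{m+1}\times\mathbb R^2$ or
$\mathbb R^{m+3}$.

\smallskip
\noindent{\rm(iii)} Over a neighborhood of each point of $M'$,
$g_E=dx_1^2+h(x_1)^2\tilde g+e^{-2f/m}g_F$, where $\tilde g$ is a two
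dimensional metric of constant curvature.
\end{thm}

The exponents in (ii-2) are those derived in \cite[Section 5]{KS}. In Theorem
1.2 of the arXiv version, their denominator is misprinted as $m+1$.

The proof in \cite{KS} starts from a Codazzi tensor, as does the work of
Catino, Mantegazza and Mazzieri \cite{CMM} on Ricci solitons. It uses real
analyticity and a frame adapted to $\nabla f$, and it integrates the equations
in coordinates in four cases, two of which split further. Shin \cite{Sh}
refined this method and extended it to other equations.

Our proof of Theorem \ref{main1} works with the simple eigenvector alone. Put
$w=e^{-f/m}$. The Ricci and Bianchi identities show that locally
\[
g=\ell^2dt^2+g_t,\qquad \ell=\frac{w}{u(t)w-v(t)}.
\]
On a slice $t=\mathrm{const}$, the Hessians of $w$ and $\ell$ are both
multiples of the metric. By the chain rule, $v=0$, or $u=0$, or $w$ is
constant on the slice. These alternatives are exactly (1), (2) and (3). The
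argument needs neither the theory of Codazzi tensors nor analyticity, and no
third order equation has to be integrated. For Theorem \ref{main2} we do use
analyticity, and a convexity argument replaces the appeal in \cite{KS} to
Kobayashi's list of solutions \cite{Ko}.

Some ingredients have appeared before. Up to a constant factor, $u$ is the
double eigenvalue of the Codazzi tensor of \cite{KS}. The function $v$ and a
relation equivalent to the formula for $\ell$ occur in the proof of
\cite[Lemma 4.1]{KS}, where they exclude one subcase. Our point is that this
relation can be had at the outset, in all cases at once, and that it decides
the whole classification. For static vacuum metrics, Ferrando and S\'aez
\cite{FS} apply the Ricci and Bianchi identities to the simple eigenvector in
a similar way.

Section 2 fixes the notation and recalls a classical lemma on surfaces. Section 3
proves the trichotomy, and Sections 4--6 read off the three normal forms.
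Section 7 treats complete warped products and concludes the proofs.

\section{Three dimensional $m$-QE manifolds}

Let $(M,g,f)$ be as in Theorem \ref{main1}. Put $w=e^{-f/m}$ and
$c=\frac{\lambda}{m+2}$. Locally, choose a smooth unit $\lambda_1$-eigenvector
field $E$, and set
\[
\theta=\langle E,\cdot\rangle,\qquad D=E^\perp,\qquad \kappa=\nabla_EE .
\]
The letters $X,Y$ always denote sections of $D$. Define $A,B,\delta$ by
\[
\lambda_1=2c+2A,\qquad \lambda_2=2c+A+B,\qquad
\delta=B-A=\lambda_2-\lambda_1\ne0 .
\]
In dimension three the Ricci tensor determines the curvature. Here the planes
containing $E$ have curvature $c+A$, the plane $D$ has curvature $c+B$, and
\begin{equation}\label{curv}
\begin{aligned}
R(E,X)Z&=(c+A)\{\langle X,Z\rangle E-\langle E,Z\rangle X\},\\
R(X,Y)Z&=(c+B)\{\langle Y,Z\rangle X-\langle X,Z\rangle Y\}.
\end{aligned}
\end{equation}
Equation \eqref{qe} reads $m\nabla dw=w(Rc-\lambda g)$, that is,
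\begin{equation}\label{T}
T:=m(\nabla dw+cwg)=w(A+B)\,g-w\delta\,\theta\otimes\theta .
\end{equation}

The following lemma goes back to Brinkmann \cite{Br} and Tashiro \cite{Ta}.

\begin{lemma}\label{surface}
Let $p>0$ be a non-constant function on a connected surface
$(\Sigma,\tilde g)$ with $\tilde\nabla dp=\Phi(p)\tilde g$, where $\Phi$ is
smooth on $(0,\infty)$. Then $|\tilde\nabla p|^2=G(p)$ for a primitive $G$ of
$2\Phi$, and near any point $o$,
\[
\tilde g=(p')^2dx_2^2+dx_3^2,\qquad p=p(x_3),\qquad (p')^2=G(p).
\]
The coordinates are ordinary if $dp(o)\ne0$, and polar with center $o$ if
$dp(o)=0$.
\end{lemma}

\begin{proof}
The first claim follows from $d|\tilde\nabla p|^2=2\Phi(p)dp$. If
$dp(o)\ne0$, define $x_3$ by $dx_3=dp/\sqrt{G(p)}$; it has unit gradient.
Suppose $dp(o)=0$. Since $p''=\Phi(p)$ along unit speed geodesics, uniqueness
for this equation shows that near $o$ the function $p$ depends only on the
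distance $x_3$ from $o$. It also shows that the closed set
$\{dp=0,\ \Phi(p)=0\}$ is open, hence empty. So $p''(0)\ne0$.

In both cases $\tilde g=J^2dx_2^2+dx_3^2$ and $p=p(x_3)$, with $p'\ne0$ away
from the center. The $x_2x_2$-component of the equation is
$p'\,\partial_3J/J=p''$. Hence $J/p'$ depends only on $x_2$, and we absorb it
into $dx_2$. In the polar case this factor is the constant $1/p''(0)$, because
$J/x_3\to1$ at $o$.
\end{proof}

\section{Two distinct Ricci eigenvalues: a trichotomy}

Define
\begin{equation}\label{uv}
u=w^{m+1}\{(m+1)A+B\},\qquad v=(m+2)w^{m+2}A,\qquad
\ell=\frac1{w^{m+1}\delta}=\frac{w}{uw-v}.
\end{equation}

\begin{lemma}\label{first}
There is a function $\zeta$ with $\nabla_XE=\zeta X$ for all $X$. Moreover
$X\ell=-\ell\langle\kappa,X\rangle$, the form $\omega=\theta/\ell$ is closed,
and
\begin{equation}\label{dudv}
du=(m-1)\zeta\,\omega,\qquad dv=(m+2)(\zeta w-Ew)\,\omega .
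\end{equation}
\end{lemma}

\begin{proof}
Regard $T$ as an endomorphism. For all $V,Z$, the Ricci identity gives
\[
(\nabla_VT)Z-(\nabla_ZT)V=m\{R(V,Z)\nabla w+c(Vw)Z-c(Zw)V\}.
\]
We insert \eqref{T} on the left and \eqref{curv} on the right, writing
$\sigma=w(A+B)$. For the pairs $(X,Y)$ and $(E,X)$ we get
\begin{align*}
(X\sigma)Y-(Y\sigma)X-w\delta\,d\theta(X,Y)E&=mB\{(Yw)X-(Xw)Y\},\\
(E\sigma)X+w\delta\nabla_XE-\{X(2wA)+w\delta\langle\kappa,X\rangle\}E
&=mA\{(Xw)E-(Ew)X\}.
\end{align*}
Comparing components, we find $d\theta(X,Y)=0$ and $\nabla_XE=\zeta X$,
together with
\begin{align}
X\sigma+mB\,Xw&=0,\label{r1}\\
X(2wA)+mA\,Xw&=-w\delta\langle\kappa,X\rangle,\label{r2}\\
E\sigma+mA\,Ew&=-w\delta\zeta.\label{r3}
\end{align}
The tensor $\frac12(\operatorname{tr}Rc)g-Rc=(c+A)g+\delta\,\theta\otimes\theta$
is divergence free, and $\operatorname{div}E=2\zeta$. Therefore
\begin{equation}\label{bianchi}
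XA=-\delta\langle\kappa,X\rangle,\qquad EB=-2\delta\zeta .
\end{equation}
With \eqref{bianchi}, equations \eqref{r2} and \eqref{r3} become
\begin{equation}\label{dA}
w\,XA+(m+2)A\,Xw=0,\qquad w\,EA+(m+2)A\,Ew=\delta(\zeta w-Ew).
\end{equation}
This is the formula for $dv$. The formula for $du$ follows from \eqref{r1},
\eqref{bianchi} and \eqref{dA}:
\begin{align*}
w^{-m}Xu&=\{X\sigma+mB\,Xw\}+m\{w\,XA+(m+2)A\,Xw\}=0,\\
w^{-m}Eu&=(m+1)\{w\,EA+(m+2)A\,Ew+\delta\,Ew\}+w\,EB=(m-1)w\delta\zeta .
\end{align*}
Finally, $1/\ell=u-v/w$ and $Xu=Xv=0$, so
\[
X(1/\ell)=(m+2)w^mA\,Xw=-w^{m+1}XA=\langle\kappa,X\rangle/\ell .
\]
As $d\theta(E,X)=\langle\kappa,X\rangle$, this gives $d\omega(E,X)=0$. Also
$d\omega(X,Y)=d\theta(X,Y)/\ell=0$.
\end{proof}

Near a given point write $\omega=dt$. Let $\Sigma$ be a small disc around the
point in its level surface of $t$. The flow of $\ell E$ identifies a
neighborhood with $I\times\Sigma$, where $I$ is an interval, so that
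\[
\partial_t=\ell E,\qquad g=\ell^2dt^2+g_t .
\]
(The sign of $\ell$ plays no role.) By \eqref{dudv}, $u$ and $v$ depend only on
$t$. Denoting $d/dt$ by a dot, we can restate $\nabla_XE=\zeta X$ and
\eqref{dudv} as
\begin{equation}\label{flow}
\partial_tg_t=2\ell\zeta\,g_t,\qquad \zeta=\frac{\dot u}{m-1},\qquad
\partial_tw=\frac{w}{uw-v}\Big(\frac{\dot u\,w}{m-1}-\frac{\dot v}{m+2}\Big).
\end{equation}
Let $\hat\nabla$ denote the connection and the gradient of a slice
$(\{t\}\times\Sigma,g_t)$. Then $\kappa=-\hat\nabla\ell/\ell$, and the diagonal
blocks of \eqref{T} are
\begin{align}
EEw-\langle\kappa,\nabla w\rangle&=\Big(\frac{2A}m-c\Big)w,\label{H1}\\
\hat\nabla dw&=\Big\{\Big(\frac{A+B}m-c\Big)w-\zeta\,Ew\Big\}g_t.\label{H2}
\end{align}

\begin{lemma}\label{tri}
On $I\times\Sigma$ we have $v\equiv0$, or $u\equiv0$, or $w=w(t)$.
\end{lemma}

\begin{proof}
Take $X$ commuting with $\partial_t$. We have
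$\nabla_{\partial_t}E=-\hat\nabla\ell$ and
$\nabla_{\partial_t}X=(X\ell)E+\ell\zeta X$. So the $D$-component of
$R(X,\partial_t)E=\ell(c+A)X$ gives
\[
\hat\nabla d\ell=-\{\dot\zeta+\ell\zeta^2+\ell(c+A)\}\,g_t .
\]
On the other hand, $u$ and $v$ are constant on a slice, so there the chain
rule gives
\[
\hat\nabla d\ell=-\frac{v}{(uw-v)^2}\,\hat\nabla dw
+\frac{2uv}{(uw-v)^3}\,dw\otimes dw .
\]
By \eqref{H2}, the last term is a multiple of $g_t$. Its rank is at most one,
so it vanishes. Thus $uv=0$ on each slice on which $w$ is not constant.

The last equation of \eqref{flow} is an ordinary differential equation for
$w(\cdot,y)$, and it is the same for all $y\in\Sigma$. Hence if $w$ is constant
on one slice, then $w=w(t)$. Otherwise $uv\equiv0$ on $I$. The closed sets
$\{u=0\}$ and $\{v=0\}$ then cover $I$, and they are disjoint because
$uw-v\ne0$. So one of them is $I$.
\end{proof}

\section{When $v=0$}

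\begin{lemma}\label{case1}
If $v\equiv0$ and $w$ is not a function of $t$ alone, then $(g,f)$ has the
form {\rm(1)}. Moreover,
\begin{equation}\label{AB1}
\eta''=-c\eta,\qquad A=0,\qquad B=ma\,\eta^{-2}p^{-m-1}.
\end{equation}
\end{lemma}

\begin{proof}
Here $\ell=1/u$ depends only on $t$, so $\kappa=0$. Put $dx_1=dt/u$, and write
$u=ma\,\eta^{m-1}$ with $\eta(x_1)>0$ and a constant $a\ne0$. Then
\eqref{flow} reads
\[
\zeta=\eta'/\eta,\qquad \partial_1g_t=2\zeta g_t,\qquad \partial_1w=\zeta w .
\]
So $g=dx_1^2+\eta^2\tilde g$ and $w=\eta p$, for a metric $\tilde g$ and a
non-constant function $p>0$ on $\Sigma$. The values of $A$ and $B$ come from
\eqref{uv}. Equation \eqref{H1} gives $\eta''=-c\eta$, so
$\rho=(\eta')^2+c\eta^2$ is constant. Now \eqref{H2} becomes
\[
\tilde\nabla dp=(ap^{-m}-\rho p)\,\tilde g .
\]
Lemma \ref{surface} yields (1), with $\frac{\mu}{m-1}$ as the constant of
integration.
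\end{proof}

\section{When $u=0$}

\begin{lemma}\label{case2}
If $u\equiv0$ and $w$ is not a function of $t$ alone, then $(g,f)$ has the
form {\rm(2)}. Moreover,
\begin{equation}\label{AB2}
\tau''=-k\tau,\qquad A=-ap^{-m-2},\qquad B=(m+1)ap^{-m-2}.
\end{equation}
\end{lemma}

\begin{proof}
Write $v=-(m+2)a\,\tau^{m+2}$ with $\tau(t)>0$ and a constant $a\ne0$. Then
\eqref{flow} reads
\[
\zeta=0,\qquad \partial_tg_t=0,\qquad \partial_tw=(\dot\tau/\tau)w .
\]
So $g_t=\tilde g$ and $w=\tau p$, for a metric $\tilde g$ and a non-constant
function $p>0$ on $\Sigma$. Since $\ell=-\tau p/v$, putting
$dx_1=-\tau\,dt/v$ gives $g=p^2dx_1^2+\tilde g$ and
$\kappa=-\tilde\nabla p/p$. The values of $A$ and $B$ come from \eqref{uv}.
Now \eqref{H2} and \eqref{H1} become
\[
\tilde\nabla dp=(ap^{-m-1}-cp)\,\tilde g,\qquad
-\frac{\tau''}{\tau}=|\tilde\nabla p|^2+cp^2+\frac{2a}mp^{-m}.
\]
The variables in the second equation are separated, so both sides equal a
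constant $k$. Then $(\tau')^2+k\tau^2$ is a constant, which we call
$\frac\mu{m-1}$. Lemma \ref{surface} yields (2).
\end{proof}

\section{When $w=w(t)$}

\begin{lemma}\label{case3}
If $w=w(t)$, then $(g,f)$ has the form {\rm(3)}.
\end{lemma}

\begin{proof}
By \eqref{uv}, the functions $\ell,A,B$ depend only on $t$. With
$dx_1=\ell\,dt$, \eqref{flow} gives $g=dx_1^2+h(x_1)^2\tilde g$. By the Gauss
equation, the curvature of $\tilde g$ equals $h^2(c+B)+(h')^2$. This does not
depend on the point of $\Sigma$, so it is constant. Finally, $h^{-2}g$ is the
product of an interval and a surface of constant curvature. Its Ricci tensor
is parallel, so its Cotton tensor vanishes and $g$ is locally conformally flat.
\end{proof}

\section{Proofs of the theorems and complete warped products}

\subsection{Proof of Theorem \ref{main1}}
If $f$ were constant on an open set, \eqref{qe} would give
$\lambda_1=\lambda_2$ there. Hence the open set $\{\nabla f\ne0\}$ is dense. By
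Lemma \ref{tri}, one of Lemmas \ref{case1}, \ref{case2} and \ref{case3} applies
near each point. \qed

\begin{remark}\label{axis}
Polar coordinates cannot be avoided. In (1), take a point of the axis $p'=0$
at which $\eta'\ne0$. There $\nabla f\ne0$ and $df|_D=0$, whereas $df|_D$ has
no zero in an ordinary chart of the form (1) or (2). The form (3) is also
excluded, since $B$ is not constant on the slices. Such points occur in the
complete examples of \cite[Section 4]{KS}, where $(x_3,x_2)$ are likewise read
as polar coordinates.
\end{remark}

\subsection{Complete spaces}
We use two classical facts. Einstein metrics are real analytic in harmonic
coordinates \cite{DK}. Further, let $P$ be a connected, simply connected
analytic Riemannian manifold and $N$ a complete analytic one of the same
dimension. Then a local isometry from a connected open subset of $P$ to $N$
extends uniquely to a local isometry $P\to N$
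\cite[Chapter VI, Theorem 6.3]{KN}.

Let $(N,g_E)$ be as in Theorem \ref{main2}, and suppose that Lemma \ref{case1}
or Lemma \ref{case2} applies at some point of $M'$. We recall the curvature of
$g+w^2g_F$ from \cite[9.J]{Be}. The base is totally geodesic, the mixed
curvatures are given by $-\nabla dw/w$, and a plane tangent to $F$ has
curvature
\begin{equation}\label{fiber}
(K_F-|\nabla w|^2)/w^2 .
\end{equation}
So by \eqref{T} the Einstein constant of $F$ is
\[
w\Delta w+(m-1)|\nabla w|^2+\lambda w^2
=(m-1)(|\nabla w|^2+cw^2)+\frac2m(2A+B)w^2 .
\]
By \eqref{AB1} and \eqref{AB2}, this equals
$(m-1)\{(p')^2+\rho p^2\}+2ap^{1-m}$ in case (1) and
$(m-1)\{(\tau')^2+k\tau^2\}$ in case (2). Thus it is the constant $\mu$ of
Theorem \ref{main1}.

In both cases $(p')^2=G(p)$ and $p''=\Phi(p)$, with
\[
G(p)=k-bp^2-\frac{2a}{n-1}p^{1-n},\qquad \Phi(p)=\tfrac12G'(p)=ap^{-n}-bp .
\]
Here $(n,b,k)=(m,\rho,\frac\mu{m-1})$ in case (1), and $(n,b)=(m+1,c)$ in case
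(2). Starting where $p'\ne0$, extend $p$ to a monotone solution on an interval
$I_3$, whose range is a full component $(p_-,p_+)$ of $\{p>0:G(p)>0\}$. Extend
$\eta$ or $\tau$, by its linear equation, to the largest interval $I_1$ on
which it is positive. The formula in (i) or (ii) defines an analytic metric on
\[
N_0=I_1\times\mathbb R\times I_3\times\widetilde F,
\]
and \eqref{AB1} or \eqref{AB2} persists by analyticity. The extension theorem
gives a local isometry $\iota:N_0\to N$. Since $N$ is complete,
\begin{equation}\label{bdd}
\text{the curvature of $N_0$ is bounded along every curve of finite length.}
\end{equation}

\begin{lemma}\label{range}
We have $p_->0$ and $p_+=\infty$.
\end{lemma}

\begin{proof}
If $p_-=0$, then $a<0$ and $G(p)\to\infty$ as $p\to0$. So $p$ reaches $0$ at a
finite value of $x_3$, where $|B|\to\infty$. This contradicts \eqref{bdd}.

Suppose that an endpoint $p_\pm$ is a simple zero of $G$. It is then reached
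at a finite value of $x_3$, about which $p$ extends as an even analytic
function. Reduce $x_2$ modulo $L_\pm=2\pi/|\Phi(p_\pm)|$ and add a center. This
turns $(\mathbb R\times I_3,\ (p')^2dx_2^2+dx_3^2)$ into an analytic disc
$S_\pm$ on which $p$ is analytic. By the extension theorem, $\iota$ factors
through a local isometry $I_1\times S_\pm\times\widetilde F\to N$. The latter
is injective near a point over the center. Hence $L_\pm$ is the least positive
period of $\iota$ in $x_2$.

Now assume $p_+<\infty$. Then $\int_{p_-}^{p_+}\Phi=0$. As $\Phi$ has at most
one positive zero, $\Phi(p_-)$ and $\Phi(p_+)$ are non-zero and have opposite
signs. As in \cite[Lemma 5.5]{KS} we compare the two periods: $L_-=L_+$ gives
$\Phi(p_-)+\Phi(p_+)=0$. So $\Phi$ and its chord over $[p_-,p_+]$ both have
integral zero. This is impossible, because $\Phi''=n(n+1)ap^{-n-2}$ never
vanishes.
\end{proof}

\begin{lemma}\label{interval}
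In case {\rm(1)}, $I_1=\mathbb R$. In case {\rm(2)}, either $I_1=\mathbb R$, or
$dx_1^2+\tau^2g_F$ on $I_1\times\widetilde F$ is the polar form of the simply
connected space form $\mathbb M^{m+1}_k$ of curvature $k$.
\end{lemma}

\begin{proof}
A finite endpoint of $I_1$ is a zero of $\eta$ or $\tau$. At a zero of $\eta$
we have $|B|\to\infty$, against \eqref{bdd}. At a zero of $\tau$ we have
$w\to0$ and $|\nabla w|^2\to(\tau')^2=\frac\mu{m-1}>0$. By \eqref{fiber} and
\eqref{bdd}, $K_F\equiv\frac\mu{m-1}$. So $\widetilde F$ is the round sphere of
this curvature, and the claim follows from $\tau''=-k\tau$.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}
If Lemma \ref{case3} applies at every point of $M'$, we have (iii). Otherwise
we are in the setting of the previous subsection.

By Lemma \ref{range}, $G(p_-)=0$ and $G>0$ on $(p_-,\infty)$. Hence $b\le0$. If
$a<0$, then $b<0$, since $\Phi$ is positive somewhere. In that case $G$
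decreases up to $p_*=(a/b)^{1/(n+1)}$ and increases afterwards, so
\[
p\ge p_-\ge p_*,\qquad 0\ge G(p_*)=k-\frac{n+1}{n-1}\,b\,p_*^2 .
\]
If $p_-=p_*$, it is a double zero of $G$ and is never reached, so $p>p_*$
in any event. In case (2) these are the conditions (ii-1) and (ii-2). In case
(1), $\eta''=-c\eta$ and $\eta>0$ on $\mathbb R$. So either $\lambda<0$, or
$\eta$ is constant and $\lambda=\rho=0$. This gives (i-1)--(i-3).

Let $S=S_-$ if $p_-$ is a simple zero of $G$, and $S=\mathbb R\times I_3$
otherwise. The integral $\int dp/\sqrt{G(p)}$ diverges at infinity and at a
multiple zero. So $S$ is complete, and it is diffeomorphic to $\mathbb R^2$. By
Lemma \ref{interval}, an open subset of $N$ is isometric to an open subset of
one of the warped products
\[
\mathbb R\times_\eta(S\times_p\widetilde F),\qquad
S\times_p(\mathbb R\times_\tau\widetilde F),\qquad
S\times_p\mathbb M^{m+1}_k .
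\]
These are complete, analytic and simply connected. The extension theorem gives
a local isometry from this model to $N$, which is a covering by completeness.
This yields the stated metrics and manifolds.

It remains to show that $N$ is not compact. Let $p\to\infty$, with $x_1$ and
the point of $\widetilde F$ fixed. Then $A,B\to0$, $w\to\infty$ and
$|\nabla w|^2/w^2\to-c$. By \eqref{T} and \eqref{fiber}, the difference between
the curvature tensor and that of constant curvature $c$ tends to zero. This
difference vanishes nowhere, since $c+B$ is a sectional curvature and $B\ne0$.
Its norm is thus a positive continuous function on $N$ with infimum zero, so
$N$ is not compact. \qed

\end{document}
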